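\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Correlations of the canonical ensemble]{Sharp decay of correlations for the canonical ensemble with long-range interaction and super-quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study unbounded real-valued spins with quadratic interaction and a single-site potential that is a bounded perturbation of an arbitrary convex function. If the two-point function of the grand canonical ensemble (gce) is summable, uniformly in the external field and along a linear decoupling of the interaction, then the canonical ensemble (ce) is equivalent to the gce at the optimal rate. We identify the leading correction and prove the Lebowitz--Percus--Verlet formula. No geometry is assumed. On the one-dimensional lattice the hypothesis holds for arbitrarily strong interactions of order $o(r^{-2})$. There, the correlations of the ce decay like the interaction plus a volume correction, and the infinite-volume canonical Gibbs measure with given mean spin exists and is unique. Decay can fail for interactions of order $r^{-2}$. The hypothesis also holds for the lattice $\varphi^4$ model in any dimension whenever the susceptibility is finite.
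\end{abstract}

\maketitle

\section{Introduction}

A conservation law couples all the spins of a lattice system, however weakly they interact. This article measures that effect. Given a finite set $\Lambda$ of $N$ sites and a Hamiltonian $H:\R^\Lambda\to\R$, we compare the grand canonical ensemble (gce)
\[
\mu^\sigma(dx)=\frac1Z\exp\big(\sigma S(x)-H(x)\big)\,dx,\qquad S(x)=\sum_{i\in\Lambda}x_i,
\]
with the canonical ensemble (ce)
\[
\mu_m(dx)=\frac1Z\,\mathbf 1_{\{S=Nm\}}\exp(-H(x))\,\mathcal L^{N-1}(dx).
\]

For independent variables, the two ensembles differ by $O(k/N)$ on $k$ sites \cite{DF88}. Cancrini and Martinelli \cite{CM00} obtained the rate $1/N$ for bounded discrete spins under a mixing condition. Kwon and Menz \cite{KM18} treated unbounded spins on the one-dimensional lattice, with finite-range interaction and perturbed quadratic potential. Their rates are $N^{-1/2+\eps}$ for observables and $N^{-1+\eps}$ for correlations. The best result in this setting that we know of is due to Kwon, Lee and Menz \cite{KLM19}. For $f$ and $g$ supported on sets $A$ and $B$ of size at most $N^{1-\eps}$, it reads
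\begin{equation}\label{e_klm}
\begin{aligned}
|\E_{\mu_m}f-\E_{\mu^\sigma}f|&\lesssim \frac{|A|}N\|\nabla f\|_\infty,\\
|\cov_{\mu_m}(f,g)-\cov_{\mu^\sigma}(f,g)|&\lesssim\Big(\frac{|A|+|B|}N+e^{-c\operatorname{dist}(A,B)}\Big)\|\nabla f\|_\infty\|\nabla g\|_\infty .
\end{aligned}
\end{equation}
Both papers ask whether one can allow interactions of order $r^{-2-\eps}$, as Menz and Nittka \cite{MN14} did for the gce, and super-quadratic potentials, as in \cite{MO13}. In \cite{KM18} it is also asked whether the Lebowitz--Percus--Verlet formula \cite{LPV67} holds, and it is predicted that sufficient decay of correlations of the gce implies the equivalence of correlations on general lattices. For particle systems the formula was derived in \cite{CO17}, under assumptions that have to be checked for each observable. Local limit theorems for unbounded long-range systems are studied in \cite{EFMX24}.

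We answer these questions. A summable two-point function suffices, on any index set (Theorems~\ref{t_obs} and~\ref{t_cor}). In one dimension this holds for all interactions of order $o(r^{-2})$ (Theorem~\ref{t_1d}), and $o$ cannot be replaced by $O$ (Proposition~\ref{p_sharp}). Our results are also stronger than \eqref{e_klm} in its own setting. They need no regularity of $f$ and $g$, allow supports of size $cN$, remove the exponential term, and identify the term of order $1/N$.

The proof has two main steps. First, we show that a bound on the two-point function implies bounds on cumulants of every order. We use Eldan's stochastic localization \cite{El13,EM22}, or equivalently the Polchinski equation. Along this flow each cumulant solves a linear equation with the two-point function as coefficient and lower cumulants as source. This hierarchy goes back to Brydges and Kennedy \cite{BK87}, and covariance bounds along the flow were used for log-Sobolev inequalities in \cite{BB21,BD22}. A passage of similar spirit, from coupling independence to zero-freeness, appears in \cite{SS26}. Second, we use Fourier inversion, as in \cite{CM00,KM18,KLM19}. The cumulant bounds concern real fields only, and we carry them to imaginary fields with the two-constants theorem.

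Let us list what remains open:
\begin{itemize}
\item We do not treat vector-valued spins or non-quadratic interactions, which are also asked for in \cite{KM18}.
\item Our hypothesis involves the whole interpolation between the given interaction and none. We do not know whether its endpoint alone suffices.
\end{itemize}

Section~\ref{s_main} contains the setting and the results, and Section~\ref{s_aux} the cumulant estimates. The equivalence of ensembles is proved in Section~\ref{s_equiv}. Section~\ref{s_1d} deals with the one-dimensional lattice and Section~\ref{s_unique} with infinite volume.

\section*{Conventions and Notation}
\begin{itemize}
\item Constants $0<c,C<\infty$ may change from line to line. Unless stated otherwise, they depend only on the numbers $K,\delta,\Gamma$ below, on integrability exponents and on orders of cumulants.
\item $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$.
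\item Inequalities and absolute values of vectors and matrices are taken entrywise. The Euclidean and maximum norms are $|\cdot|_2$ and $|\cdot|_\infty$.
\item $\mathcal L^k$ is Hausdorff measure and $Z$ a normalization constant.
\item A function is supported on $A$ if it depends only on $x^A=(x_i)_{i\in A}$. Supports are nonempty.
\item $\kappa$ denotes a joint cumulant. In its argument, $S^{(n)}$ stands for $n$ copies of $S$, and $x_I$ for the list $x_{i_1},\dots,x_{i_n}$, where $I=(i_1,\dots,i_n)$.
\item Without a subscript, $\E$, $\var$, $\cov$, $\kappa$ and $\|\cdot\|_p$ refer to the gce. We write $\bar f=f-\E f$.
\end{itemize}

\section{Setting and main results}\label{s_main}

Let $\Lambda$ be any finite set and
\[
H(x)=\sum_{i\in\Lambda}\big(\psi_i(x_i)+s_ix_i\big)+\frac12\sum_{i,j\in\Lambda}M_{ij}x_ix_j .
\]
The field $s\in\R^\Lambda$ is arbitrary and includes the boundary values. We always assume, for some $K\ge1$ and $\delta>0$:
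\begin{itemize}
\item[(A1)] $\psi_i=\psi_i^c+\psi_i^b$, where $\psi_i^c:\R\to\R$ is convex, $\psi_i^b$ is continuous, and $|\psi_i^b|\le K$.
\item[(A2)] $M$ is symmetric and $\sum_{j\ne i}|M_{ij}|+\delta\le M_{ii}\le K$ for all $i$.
\end{itemize}
The setting of \cite{KM18,KLM19} has $\psi_i^c=0$, finite range, and two bounded derivatives of $\psi_i^b$. Given $m\in\R$, we let $\sigma$ be the unique number with $\E S=Nm$.

Put $\lambda=2K$ and $Q=\lambda\,\mathrm{Id}-M$, which is positive definite. For $t\in[0,1]$ and $h\in\R^\Lambda$ let
\[
\mu_{t,h}(dx)=\frac1Z\exp\Big(h\cdot x-\sum_i\psi_i(x_i)-\frac12x\cdot(M+tQ)x\Big)dx .
\]
The gce is of the form $\mu_{0,h}$, while $\mu_{1,h}$ is a product measure.

\begin{definition}[Summable correlations]
Condition (SC) holds if there are a symmetric matrix $G$ and a constant $\Gamma$ such that
\[
G\ge\mathrm{Id},\qquad G\ge|M|,\qquad \max_i\sum_jG_{ij}\le\Gamma,\qquad G^2\le\Gamma G,
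\]
and $|\cov_{\mu_{t,h}}(x_i,x_j)|\le G_{ij}$ for all $t,h,i,j$. We write $G(A,B)=\sum_{a\in A,\,b\in B}G_{ab}$.
\end{definition}

\begin{remark}\label{r_majorant}
The condition $G^2\le\Gamma G$ is no restriction. If a symmetric matrix $G_0$ with row sums at most $\gamma$ has the other properties, then $G=4\gamma\sum_{n\ge0}(n+1)^{-2}(G_0/\gamma)^n\ge G_0$ has all of them, with $\Gamma\le C\gamma$.
\end{remark}

With a super-quadratic potential, a strong field can nearly freeze a spin, and such a spin does not help to absorb the constraint. We therefore measure the system by its \emph{effective size}
\[
N_*=\frac{V}{\max_i\var(x_i)},\qquad V=\var(S).
\]

\begin{proposition}\label{p_size}
Under \textup{(SC)} we have $N_*\lesssim N$. Moreover $N_*\sim N$, uniformly in $m$, in each of the following cases:
\begin{enumerate}
\item $(\psi_i^c)''\le K'$ for all $i$, and $s$ is arbitrary;
\item $(\psi_i)$, $s$ and $M$ are invariant under a group acting transitively on $\Lambda$;
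\item all $\psi_i$ equal one polynomial $\psi$ of even degree at least $4$ with positive leading coefficient, and $|s|_\infty\le K'$.
\end{enumerate}
The constants may depend on $K'$ and, in the last case, on $\psi$.
\end{proposition}

Our first main result concerns observables.

\begin{theorem}[Equivalence of observables]\label{t_obs}
Assume \textup{(SC)} and let $p>1$. There is a constant $C$ such that every $f\in L^p(\mu^\sigma)$ supported on a set $A$ with $|A|\le N_*/C$ satisfies
\begin{equation}\label{e_obs1}
|\E_{\mu_m}f-\E f|\le C\frac{|A|}{N_*}\|\bar f\|_p
\end{equation}
and, more precisely,
\begin{equation}\label{e_obs2}
\Big|\E_{\mu_m}f-\E f+\frac{\kappa(f,S,S)}{2V}-\frac{\kappa(f,S)\,\kappa(S,S,S)}{2V^2}\Big|\le C\Big(\frac{|A|}{N_*}\Big)^2\|\bar f\|_p .
\end{equation}
\end{theorem}

The second one concerns correlations.

\begin{theorem}[Equivalence and decay of correlations]\label{t_cor}
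Assume \textup{(SC)} and let $p>2$. There is a constant $C$ with the following property. Let $f,g$ be supported on $A,B$, with $\|\bar f\|_p,\|\bar g\|_p\le1$ and $k=|A|+|B|\le N_*/C$. Then
\begin{align}
|\cov_{\mu_m}(f,g)-\cov(f,g)|&\le C\frac k{N_*},\label{e_cor1}\\
|\cov_{\mu_m}(f,g)|&\le C\Big(G(A,B)+\frac k{N_*}\Big),\label{e_cor2}\\
\Big|\cov_{\mu_m}(f,g)-\cov(f,g)+\frac{\cov(f,S)\cov(g,S)}{V}\Big|&\le C\frac{k^2}{N_*}\Big(G(A,B)+\frac1{N_*}\Big).\label{e_cor3}
\end{align}
\end{theorem}

\begin{remark}
In the setting of \cite{KLM19} we have $N_*\sim N$, and $\|\bar f\|_p\lesssim\|\nabla f\|_\infty$ by the Poincar\'e inequality for the gce. Together with Theorem~\ref{t_1d}, our results therefore contain \eqref{e_klm}.

The rate in \eqref{e_obs1} is optimal. For independent standard Gaussians, $m=0$ and $f=|A|^{-1}(\sum_{i\in A}x_i)^2$, the left-hand side is $|A|/N$ and $\|\bar f\|_2=\sqrt2$. Adding $tx_i^2$ to $\psi_i^c$ at all but $n$ sites and letting $t\to\infty$ shows that $N_*$ cannot be replaced by $N$.
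\end{remark}

\begin{remark}[Lebowitz--Percus--Verlet formula]
Let $N_*\sim N$, $F=\sum_{i\in\Lambda}f_i$ and $F'=\sum_{i\in\Lambda}g_i$. Suppose that the summands have bounded centered $L^4$ norms and supports of bounded size, and that each site lies in boundedly many supports. Summing \eqref{e_cor3} gives, for large $N$,
\[
\cov_{\mu_m}(F,F')=\cov(F,F')-\frac{\cov(F,S)\cov(F',S)}{\var(S)}+O(1).
\]
\end{remark}

We now turn to the one-dimensional lattice. Call $\vartheta:[0,\infty)\to(0,\infty)$ \emph{admissible} if it is nonincreasing, $\sup_r\vartheta(r)/\vartheta(2r)<\infty$ and $r^2\vartheta(r)\to0$. An example is $(1+r)^{-2-\alpha}$ with $\alpha>0$. Every sequence of order $o(r^{-2})$ has an admissible majorant.

\begin{theorem}[One-dimensional lattice]\label{t_1d}
Let $\Lambda\subset\Z$ be finite, let $\vartheta$ be admissible, and let $|M_{ij}|\le\vartheta(|i-j|)$ for $i\ne j$. Then \textup{(SC)} holds with $G_{ij}=C\vartheta(|i-j|)$, where $C$ and $\Gamma$ depend only on $K,\delta,\vartheta$. In particular, for $N_*\ge C$,
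\[
|\cov_{\mu_m}(x_i,x_j)|\lesssim\vartheta(|i-j|)+\frac1{N_*}.
\]
If the interaction decays exponentially, one can take $G_{ij}=Ce^{-c|i-j|}(1+|i-j|)^{-2}$.
\end{theorem}

Even for the gce this improves on \cite{MN14}, where interactions of order $r^{-2-\alpha}$ give correlations of order $r^{-2-\tilde\alpha}$ for some $\tilde\alpha<\alpha$. The threshold is sharp.

\begin{proposition}\label{p_sharp}
Let $M_{ii}=1$, $M_{ij}=-\frac14|i-j|^{-2}$, $s=0$ and $m=0$. There is $\psi\in C_c^\infty(\R)$ such that, with $\psi_i=\psi$, no bound
\[
|\cov_{\mu_m}(x_i,x_j)|\le e_1(|i-j|)+e_2(|\Lambda|),\qquad e_1(r),e_2(r)\to0\ \text{ as } r\to\infty,
\]
holds for all large finite sets $\Lambda\subset\Z$.
\end{proposition}

In higher dimensions we reach the whole high-temperature phase of the $\varphi^4$ model.

\begin{corollary}\label{c_phi4}
Let $\Lambda\subset\Z^d$, $a_4>0$, $a_2\in\R$, let $J\ge0$ be even and summable, and let
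\[
H(x)=\sum_i(a_4x_i^4+a_2x_i^2+s_ix_i)-\frac12\sum_{i\ne j}J(i-j)x_ix_j .
\]
Suppose that the infinite-volume two-point function $\chi$, at zero field and with free boundary condition, is summable. Then Theorems~\ref{t_obs} and~\ref{t_cor} apply uniformly in $\Lambda,s,m$. For bounded $s$ we have $N_*\sim N$ uniformly in $m$.
\end{corollary}

\begin{proof}
Take $M_{ii}=1+\sum_jJ(j)$ and $\psi_i(z)=a_4z^4+(a_2-M_{ii}/2)z^2$. Then (A1) and (A2) hold. The inequality of Ding, Song and Sun \cite{DSS21}, in its form for $\varphi^4$ ferromagnets \cite[Section~2]{BD22}, states that $0\le\cov_{\mu_{t,h}}(x_i,x_j)\le\E_{\mu_{t,0}}[x_ix_j]$ for all $h$. Increasing $t$ weakens the couplings and increases the mass, so the right-hand side is at most $\chi(i-j)$ by Griffiths' inequalities. Now use Remark~\ref{r_majorant} and Proposition~\ref{p_size}(3).
\end{proof}

Finally, we pass to infinite volume on $\Z$. Boundary values $y$ act on $\Lambda$ through the field $s_a=\sum_{b\notin\Lambda}M_{ab}y_b$. The definition in \cite{KM18} prescribes the same mean spin in every finite volume. Read literally for single sites, this freezes every spin, so we use Georgii's formulation \cite{Ge79}. Let $\Lambda_n=[-n,n]\cap\Z$.

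\begin{definition}
A probability measure on $\R^\Z$ is \emph{tempered} if the first absolute moments of the spins are uniformly bounded. A tempered measure is a \emph{canonical Gibbs measure with mean spin $m$} if the following two conditions hold. For each finite $\Lambda$, the conditional law of $x^\Lambda$ given $x^{\Z\setminus\Lambda}$ and $\sum_{i\in\Lambda}x_i$ is the ce with these data. Moreover, $|\Lambda_n|^{-1}\sum_{i\in\Lambda_n}x_i\to m$ in probability.
\end{definition}

\begin{theorem}[Existence and uniqueness]\label{t_unique}
Let $\psi_i=\psi$ and a translation-invariant matrix $(M_{ij})_{i,j\in\Z}$ satisfy \textup{(A1)}, \textup{(A2)} and $M_{0r}=o(r^{-2})$. For every $m\in\R$ there is exactly one canonical Gibbs measure with mean spin $m$. It is the unique tempered Gibbs measure of the gce for a suitable field $\sigma(m)$.
\end{theorem}

\section{Auxiliary Lemmas}\label{s_aux}

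In this section and the next we assume (SC).

\subsection{Single-site measures}
Let $\nu_{i,\eta}$ be the probability measure on $\R$ with density proportional to $\exp(\eta z-\psi_i(z)-\lambda z^2/2)$, so that $\mu_{1,h}=\bigotimes_i\nu_{i,h_i}$. Define $\nu^c_{i,\eta}$ in the same way with $\psi_i^c$, and let $\omega_i(\eta)$ be its standard deviation.

\begin{lemma}\label{l_site}
Write $\nu=\nu_{i,\eta}$ and $\omega=\omega_i(\eta)$.
\begin{enumerate}
\item We have $\omega\le\lambda^{-1/2}$ and $|\partial_\eta(1/\omega)|\lesssim1$.
\item The variance of $\nu$ is $\sim\omega^2$, its $n$-th centered absolute moment is $\lesssim\omega^n$, and its mean differs from that of $\nu^c_{i,\eta}$ by $O(\omega)$.
\item The characteristic function satisfies $|\hat\nu(\xi)|\le e^{-c\min(\omega^2\xi^2,1)}$, and $\int|\hat\nu|^r\,d\xi\le C/(\omega\sqrt r)$ for $r\ge2$, with $C$ independent of $r$.
\end{enumerate}
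\end{lemma}

\begin{proof}
The bound on $\omega$ is the Brascamp--Lieb inequality. A log-concave density with standard deviation $\omega$ is bounded by $C/\omega$ and has centered moments $O(\omega^n)$. Since $\partial_\eta\omega^2$ is the third centered moment, (1) follows. The density of $\nu$ with respect to $\nu^c_{i,\eta}$ lies in $[e^{-2K},e^{2K}]$. This gives (2), and shows that the density of $\nu$ is at most $C/\omega$.

Let $D$ be the difference of two independent samples of $\nu$. With probability at least $3/4$ we have $|D|\le C\omega$. For $\theta\le1$, the probability that in addition $\operatorname{dist}(\xi D,2\pi\Z)\le\theta$ is at most $C\theta(1+1/(\omega|\xi|))$. This is at most $1/4$ for $\theta=c\min(\omega|\xi|,1)$. Hence $1-|\hat\nu(\xi)|^2=\E[1-\cos\xi D]\gtrsim\theta^2$, which is the first claim of (3). The second follows by splitting the integral at $|\xi|=1/\omega$ and using Plancherel's bound $\int|\hat\nu|^2\lesssim1/\omega$.
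\end{proof}

\subsection{Stochastic localization}
Write $\mu^\sigma=\mu_{0,h_0}$. Let $X$ have this law, let $W$ be an independent Brownian motion in $\R^\Lambda$, and put
\[
h_t=h_0+tQX+Q^{1/2}W_t,\qquad 0\le t\le1.
\]
By Bayes' formula, the law of $X$ given $(h_r)_{r\le t}$ is $\mu_{t,h_t}$. By the innovation theorem,
\[
dh_t=Q\,\E_{\mu_{t,h_t}}[x]\,dt+Q^{1/2}d\widetilde W_t
\]
for a Brownian motion $\widetilde W$ in the filtration of $(h_t)$; see \cite{EM22}. We use $\E$ and $\|\cdot\|_p$ also on this probability space. We write $\E_t$ for the conditional expectation given $(h_r)_{r\le t}$, and $\kappa_t$ for cumulants under $\mu_{t,h_t}$. Thus $\kappa_0=\kappa$.

By (SC), the logarithmic Laplace transform of each $\mu_{t,h}$ has Hessian of norm at most $\Gamma$. Hence centered moments of spins are bounded uniformly in $t$ and $h$, and $Y=h_1-\E h_1$ satisfies
\begin{equation}\label{e_subg}
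\E e^{\theta\cdot Y}\le e^{C|\theta|_2^2},\qquad\theta\in\R^\Lambda .
\end{equation}
Define
\[
\Omega_i=\omega_i(h_{1,i}),\qquad u_i=\omega_i(\E h_{1,i}),\qquad w=\max_iu_i\lesssim1,\qquad U=\sum_iu_i^2 .
\]
Lemma~\ref{l_site}(1) gives $|\Omega_i-u_i|\lesssim\Omega_iu_i|Y_i|$, and so
\begin{equation}\label{e_omega}
\frac{u_i}{1+|Y_i|}\lesssim\Omega_i\lesssim u_i(1+|Y_i|),\qquad\|\Omega_i\|_p\sim u_i\quad(1\le p<\infty).
\end{equation}

\begin{lemma}\label{l_flow}
Let $\mathcal O$ be a list of at least two observables, each a spin or a bounded function. Then
\begin{equation}\label{e_flow}
\kappa_t(\mathcal O)=\E_t\Big[\kappa_1(\mathcal O)+\sum_{\{\mathcal O',\mathcal O''\}}\int_t^1\sum_{c,d\in\Lambda}\kappa_r(\mathcal O',x_c)\,Q_{cd}\,\kappa_r(x_d,\mathcal O'')\,dr\Big],
\end{equation}
where the first sum runs over the unordered splittings of $\mathcal O$ into two nonempty parts.
\end{lemma}

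\begin{proof}
Let $Z(t,h,\tau)$ be the partition function of $\mu_{t,h}$ with $\sum_l\tau_lO_l$ added to the exponent, where $\mathcal O=(O_l)$. Put $\Delta_Q=\sum_{c,d}Q_{cd}\partial_{h_c}\partial_{h_d}$. Then $\partial_tZ=-\frac12\Delta_QZ$, that is,
\[
\partial_t\log Z+\tfrac12\Delta_Q\log Z+\tfrac12\nabla_h\log Z\cdot Q\nabla_h\log Z=0 .
\]
Differentiate once in each $\tau_l$ at $\tau=0$. The cumulants under $\mu_{t,h}$ satisfy
\[
\big(\partial_t+\tfrac12\Delta_Q+Q\,\E_{\mu_{t,h}}[x]\cdot\nabla_h\big)\kappa_{t,h}(\mathcal O)=-\sum_{\{\mathcal O',\mathcal O''\}}\nabla_h\kappa_{t,h}(\mathcal O')\cdot Q\nabla_h\kappa_{t,h}(\mathcal O'').
\]
The derivative $\partial_{h_c}$ appends $x_c$ to a cumulant. All cumulants in \eqref{e_flow} are bounded, so It\^o's formula gives the claim.
\end{proof}

We use Gronwall's lemma in the following form, which follows by iteration. Let $\mathsf F(t)$ be a bounded family of nonnegative arrays and $\mathcal K$ a positivity preserving linear map. Then
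\begin{equation}\label{e_gronwall}
\mathsf F(t)\le\Psi+\int_t^1\mathcal K\mathsf F(r)\,dr\ \text{ for all $t$, and }\ \mathcal K\Psi\le C\Psi,\qquad\text{imply}\qquad\mathsf F(t)\le e^C\Psi .
\end{equation}

\subsection{Cumulant estimates}
Let $P=G\operatorname{diag}(u_i^2)\,G$. By (SC),
\[
|Q|\lesssim G,\qquad GP+PG\lesssim P,\qquad \operatorname{diag}(u_i^2)\le P\lesssim w^2G,\qquad\sum_{a,b}P_{ab}\lesssim U .
\]

\begin{lemma}\label{l_spins}
For $n\ge2$, $1\le p<\infty$ and $t\in[0,1]$,
\begin{equation}\label{e_spins}
\mathsf S_n^p(t)_{ab}:=\sum_{I\in\Lambda^{n-2}}\|\kappa_t(x_a,x_b,x_I)\|_p\lesssim w^{n-2}P_{ab}.
\end{equation}
In particular $\mathsf S_n^p(t)\lesssim w^nG$, and
\begin{equation}\label{e_scales}
V\sim U,\qquad N_*\sim U/w^2,\qquad|\kappa(S^{(n)})|\lesssim w^{n-2}U .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$, for all $p$ at once. Take $L^p$ norms in \eqref{e_flow} and sum over $I$. At time $1$ the spins are independent, so only the term with all indices equal survives. By Lemma~\ref{l_site}(2) and \eqref{e_omega} it is $\lesssim u_a^n\le w^{n-2}P_{aa}$.

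Consider a splitting in which one part is a single spin. We bound the corresponding covariance by the deterministic matrix $G$. The other factor again has order $n$. If the single spin is $x_a$, $x_b$, or one of the $x_I$, the integrand contributes at most $G|Q|\mathsf S_n^p$, $\mathsf S_n^p|Q|G$, or $C\mathsf S_n^p$, respectively. This covers all splittings when $n\le3$.

In any other splitting the factors have orders $n',n''\in[3,n-1]$ with $n'+n''=n+2$. We use H\"older's inequality and the induction hypothesis with exponent $2p$. If $x_a$ and $x_b$ are separated, the contribution is $\lesssim w^{n-2}(PGP)_{ab}\lesssim w^nP_{ab}$. If both lie in the first factor, we sum the second factor over all its indices but $d$, which gives $O(w^{n''})$. The contribution is then $\lesssim w^{n'-2}w^{n''}P_{ab}=w^nP_{ab}$. Since $w\lesssim1$,
\[
\mathsf S_n^p(t)\lesssim w^{n-2}P+\int_t^1\big(\mathsf S_n^p+G^2\mathsf S_n^p+\mathsf S_n^pG^2\big)(r)\,dr,
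\]
and \eqref{e_gronwall} gives \eqref{e_spins}.

At $t=0$ we obtain $|\kappa(S^{(n)})|\lesssim w^{n-2}U$ and $\var(x_i)\lesssim w^2$. Conditioning on $h_1$ gives $\var(x_i)\gtrsim\E\Omega_i^2\sim u_i^2$ and $V\gtrsim\sum_i\E\Omega_i^2\sim U$. This proves \eqref{e_scales}.
\end{proof}

\begin{lemma}\label{l_local}
Let $f,g$ be bounded and supported on $A,B$. For $q>1$ and $n\ge1$,
\begin{align}
|\kappa(f,S^{(n)})|&\lesssim(w^2|A|)^{n/2}\|f\|_q,\label{e_f}\\
|\cov(f,x_a)|&\lesssim G(A,\{a\})\|f\|_q.\label{e_fx}
\end{align}
If $A\cap B=\emptyset$, $k=|A|+|B|$, $q>2$ and $n\ge0$, then
\begin{equation}\label{e_fg}
|\kappa(f,g,S^{(n)})|\lesssim(kw)^nG(A,B)\|f\|_q\|g\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Define the vector $\mathsf F_n^p(t)_a=\sum_{I\in\Lambda^{n-1}}\|\kappa_t(f,x_a,x_I)\|_p$.

\emph{Step 1. Reduction to time $1$.} We claim that for $1\le p<p_1<\infty$,
\begin{equation}\label{e_red}
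\mathsf F_n^p(t)\lesssim\sum_{l=1}^nw^{n-l}\,G\,\mathsf F_l^{p_1}(1).
\end{equation}
We use induction on $n$. In each splitting in \eqref{e_flow}, the part without $f$ consists of $j\ge1$ spins. For $j=1$ we bound the covariance by $G$. The contribution is $\lesssim G^2\mathsf F_n^p$ if that spin is $x_a$, and $\lesssim\mathsf F_n^p$ otherwise. For $j\ge2$ we choose $p_2\in(p,p_1)$ and use H\"older's inequality and Lemma~\ref{l_spins}. Wherever $x_a$ lies, the contribution is $\lesssim w^{j+1}G\,\mathsf F_{n-j+1}^{p_2}$. By induction this is bounded by the right-hand side of \eqref{e_red}. Now apply \eqref{e_gronwall}.

\emph{Step 2. Time $1$.} For $I\in\Lambda^n$, the cumulant $\kappa_1(f,x_I)$ is the derivative $\partial_I\E_{\mu_{1,h}}f$ at $h=h_1$. It vanishes unless $I\in A^n$. If $n_i$ is the multiplicity of $i$ in $I$, then
\[
\kappa_1(f,x_I)=\Big(\prod_i\Omega_i^{n_i}\Big)\phi_I,\qquad\phi_I=\E_1[fR_I],\qquad R_I=\prod_{i:\,n_i\ge1}\frac{\partial_\eta^{n_i}\nu_{i,\eta}(x_i)}{\Omega_i^{n_i}\nu_{i,\eta}(x_i)}\bigg|_{\eta=h_{1,i}}.
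\]
Each factor of $R_I$ has mean zero under $\nu_{i,h_{1,i}}$. It is a polynomial in the standardized spin with bounded coefficients, so its moments are bounded by Lemma~\ref{l_site}(2).

Burkholder's and Minkowski's inequalities give $\|\sum_jd_j\|_r^2\lesssim\sum_j\|d_j\|_r^2$ for martingale differences and $r\ge2$. Order the sites, group the terms of $\sum_Ic_IR_I$ by the largest entry of $I$, and apply this inequality at most $n$ times. Since at most $n^n$ indices $I$ have the same set of entries, we get
\[
\Big\|\sum_Ic_IR_I\Big\|_{L^r(\mu_{1,h_1})}\lesssim\Big(\sum_Ic_I^2\Big)^{1/2}.
\]
By duality, for every $q>1$,
\begin{equation}\label{e_bessel}
\Big(\sum_I\phi_I^2\Big)^{1/2}\lesssim(\E_1|f|^q)^{1/q}.
\end{equation}
For $p_1<q$, H\"older's inequality and \eqref{e_omega} give $\|\kappa_1(f,x_I)\|_{p_1}\lesssim w^n\|\phi_I\|_q$. To prove \eqref{e_f} we may assume $q\le2$. Then, by the Cauchy--Schwarz and Minkowski inequalities,
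\[
\sum_{I\in A^n}\|\phi_I\|_q\le|A|^{n/2}\Big\|\Big(\sum_I\phi_I^2\Big)^{1/2}\Big\|_q\lesssim|A|^{n/2}\|f\|_q .
\]
Summing the entries of \eqref{e_red} with $t=0$ and $p=1$ yields \eqref{e_f}. For any $q>1$, \eqref{e_bessel} also gives $\|\phi_I\|_q\lesssim\|f\|_q$, and hence
\begin{equation}\label{e_vec}
\mathsf F_n^p(t)\lesssim w^n|A|^{n-1}\|f\|_q\,G\mathbf 1_A,\qquad 1\le p<q .
\end{equation}
This contains \eqref{e_fx}.

\emph{Step 3. Two functions.} Let $\|f\|_q=\|g\|_q=1$ and $\mathsf C_n^p(t)=\sum_{I\in\Lambda^n}\|\kappa_t(f,g,x_I)\|_p$. We show by induction on $n$ that $\mathsf C_n^p(t)\lesssim(kw)^nG(A,B)$ for all $1\le p<q/2$. As $A$ and $B$ are disjoint, $\mathsf C_n^p(1)=0$. By \eqref{e_vec} with exponent $2p$, a splitting that separates $f$ from $g$ contributes at most
\[
Cw^{n+2}k^n\,\mathbf 1_A\cdot G|Q|G\,\mathbf 1_B\lesssim(kw)^nG(A,B).
\]
In any other splitting one part consists of $j\ge1$ spins. The contribution is $\lesssim\mathsf C_n^p$ for $j=1$, and $\lesssim w^{j+1}\mathsf C_{n-j+1}^{p_2}$ with $p_2\in(p,q/2)$ for $j\ge2$. The induction hypothesis and \eqref{e_gronwall} give the claim, and \eqref{e_fg} follows at $t=0$.
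\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_size}]
By \eqref{e_scales}, $N_*\lesssim N$, and it suffices to show that the $u_i$ are comparable. In case (1) the Cram\'er--Rao inequality gives $\omega_i^2\ge1/(K'+\lambda)$. In case (2) the $u_i$ are equal when the $\psi_i^c$ are chosen invariantly, and other choices give comparable values by Lemma~\ref{l_site}(2).

In case (3) let $D$ be the degree. By Laplace's method, the mean of $\nu_{i,\eta}$ is $O((1+|\eta|)^{1/(D-1)})$ and $\omega_i(\eta)^2\sim(1+|\eta|)^{-(D-2)/(D-1)}$. We have $\E X_i=\E[\E_1X_i]$ and $\E h_{1,i}=\sigma-s_i+(Q\,\E X)_i$. With \eqref{e_subg} this gives $|\E X|_\infty\lesssim(1+|\sigma|+|\E X|_\infty)^{1/(D-1)}$, hence $|\E X|_\infty\lesssim(1+|\sigma|)^{1/(D-1)}$. Therefore $1+|\E h_{1,i}|\sim1+|\sigma|$ for all $i$.
\end{proof}

\section{Proof of Theorem~\ref{t_obs} and Theorem~\ref{t_cor}}\label{s_equiv}

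Let $f$ be bounded and supported on $A$. Set
\[
\widetilde S=\frac{S-Nm}{\sqrt V},\qquad\Phi_f(z)=\E\big[fe^{z\widetilde S}\big],\qquad\eps_0=N_*^{-1/2}\le\eps=\Big(\frac{|A|}{N_*}\Big)^{1/2}.
\]
We assume throughout that $\eps$ is smaller than a suitable constant. In particular $A\ne\Lambda$. The function $\Phi_f$ is entire. We estimate the outer and inner parts of its integral along the imaginary axis separately.

\begin{lemma}[Outer integral]\label{l_outer}
For $1\le R\le\sqrt{N_*}$ we have $\int_{|\xi|>R}|\Phi_f(i\xi)|\,d\xi\lesssim e^{-cR^2}\|f\|_p$.
\end{lemma}

\begin{lemma}[Inner integral]\label{l_inner}
Fix $C_0\ge16$ and let $R^2=C_0\log(1/\eps)$. There is an integer $n\ge5$, depending only on $C_0,p,K,\delta,\Gamma$, such that for small $\eps$
\[
\Big|\frac1{\sqrt{2\pi}}\int_{-R}^R\Phi_f(i\xi)\,d\xi-\E\,T_f(i\zeta)\Big|\lesssim\eps^4\|f\|_p .
\]
Here $\zeta$ is a standard Gaussian variable, and $T_f$ is the Taylor polynomial of $e^{-z^2/2}\Phi_f(z)$ at $0$ of degree $n-1$.
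\end{lemma}

We first deduce the theorems. For real $\tau$ write
\[
L(\tau)=\log\Phi_1(\tau),\qquad\ell(\tau)=L(\tau)-\frac{\tau^2}2,\qquad a(\tau)=\E_{\mu^{\sigma+\tau/\sqrt V}}f ,
\]
so that $e^{-\tau^2/2}\Phi_f(\tau)=a(\tau)e^{\ell(\tau)}$ and $\ell(0)=\ell'(0)=\ell''(0)=0$.

\begin{proof}[Proof of Theorem~\ref{t_obs}]
Let $f$ first be bounded, with $\E f=0$ and $\|f\|_p=1$. The image of $f\mu^\sigma$ under $\widetilde S$ has a continuous density. To see this, take $S$ as a coordinate in place of a spin outside $A$ and use dominated convergence. By Lemma~\ref{l_outer}, Fourier inversion applies at the point $0$. Choose $C_0$ so large that the error in that lemma is $O(\eps^4)$. Then
\begin{equation}\label{e_ratio}
\E_{\mu_m}f=\frac{\int\Phi_f(i\xi)\,d\xi}{\int\Phi_1(i\xi)\,d\xi}=\frac{\E\,T_f(i\zeta)+O(\eps^4)}{\E\,T_1(i\zeta)+O(\eps^4)}.
\end{equation}

Let $a_l$ and $b_j$ be the Taylor coefficients of $a$ and $e^\ell$ at $0$. By \eqref{e_f} and \eqref{e_scales}, we have $a_0=0$, $a_l=O(\eps^l)$, and $\ell^{(j)}(0)=O(\eps_0^{j-2})$ for $j\ge3$. Thus $b_0=1$, $b_1=b_2=0$ and $b_3=\ell'''(0)/6=O(\eps_0)$. Moreover $b_j=O(\eps_0^2)$ for even $j\ge4$, and $b_j=O(\eps_0^3)$ for odd $j\ge5$. Odd moments of $\zeta$ vanish, so
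\[
\E\,T_f(i\zeta)=\sum_{l+j<n}a_lb_j\,\E(i\zeta)^{l+j}=-a_2+3a_1b_3+O(\eps^4),\qquad\E\,T_1(i\zeta)=1+O(\eps_0^2).
\]
Here
\[
a_2=\frac{\kappa(f,S,S)}{2V}=O(\eps^2),\qquad3a_1b_3=\frac{\kappa(f,S)\,\kappa(S,S,S)}{2V^2}=O(\eps^2).
\]
Inserting this in \eqref{e_ratio} proves \eqref{e_obs1} and \eqref{e_obs2} for bounded $f$. By \eqref{e_obs1}, $\E_{\mu_m}$ is continuous in the $L^p(\mu^\sigma)$ norm on bounded functions supported on $A$. The general case follows by truncation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_cor}]
We have $\cov_{\mu_m}(f,g)=\E_{\mu_m}[\bar f\bar g]-\E_{\mu_m}\bar f\;\E_{\mu_m}\bar g$, and the last product is $O(k^2/N_*^2)$ by \eqref{e_obs1}. Applying \eqref{e_obs1} to $\bar f\bar g\in L^{p/2}$ gives \eqref{e_cor1}. The bounds of Lemma~\ref{l_local} extend to $L^q$ by density.

If $A\cap B\ne\emptyset$, then $G(A,B)\ge1$ and \eqref{e_cor2} is immediate. Since $|\cov(f,S)\cov(g,S)|/V\lesssim k/N_*$ by \eqref{e_f}, the estimate \eqref{e_cor3} follows from \eqref{e_cor1}.

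If $A\cap B=\emptyset$, then \eqref{e_cor2} follows from \eqref{e_cor1} and \eqref{e_fg} with $n=0$. For \eqref{e_cor3} we apply \eqref{e_obs2} to $\bar f\bar g$ and use
\[
\kappa(\bar f\bar g,S)=\kappa(f,g,S),\qquad\kappa(\bar f\bar g,S,S)=\kappa(f,g,S,S)+2\cov(f,S)\cov(g,S).
\]
By \eqref{e_fg} and \eqref{e_scales},
\[
\frac{|\kappa(f,g,S,S)|}{V}+\frac{|\kappa(f,g,S)\,\kappa(S,S,S)|}{V^2}\lesssim\frac{k^2}{N_*}G(A,B).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l_outer}}
Given $h_1$ the spins are independent. With $\hat\nu_j=\hat\nu_{j,h_{1,j}}$ we therefore have
\begin{equation}\label{e_cond}
|\Phi_f(i\xi)|\le\E\Big[\E_1|f|\prod_{j\notin A}\big|\hat\nu_j(\xi/\sqrt V)\big|\Big].
\end{equation}
All sums and products below run over $j\notin A$. For small $\eps$ we have $U'=\sum_ju_j^2\ge U-|A|w^2\ge U/2$. The weights $\alpha_j=u_j^2/U'$ sum to $1$ and are at most $1/4$. Put $\Theta=1+\sum_j\alpha_jY_j^2$.

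Let $|\xi|>R$. Since $u_j^2R^2/V\lesssim1$, \eqref{e_omega} and Jensen's inequality give
\[
\sum_j\min\Big(\frac{\Omega_j^2\xi^2}V,1\Big)\gtrsim R^2\sum_j\frac{\alpha_j}{1+Y_j^2}\ge\frac{R^2}\Theta .
\]
By Lemma~\ref{l_site}(3), the square root of the product in \eqref{e_cond} is at most $e^{-cR^2/\Theta}$. We integrate the other square root using H\"older's inequality with exponents $1/\alpha_j$:
\[
\int_\R\prod_j\big|\hat\nu_j(\xi/\sqrt V)\big|^{1/2}d\xi\le\sqrt V\prod_j\Big(\frac{C\sqrt{\alpha_j}}{\Omega_j}\Big)^{\alpha_j}\lesssim\prod_j\Big(\frac{u_j}{\Omega_j}\Big)^{\alpha_j}\lesssim\sqrt\Theta .
\]
Hence the outer integral is $\lesssim\|f\|_p\,\|\sqrt\Theta\,e^{-cR^2/\Theta}\|_{p'}$, where $p'$ is the conjugate exponent.

All moments of $\Theta$ are bounded by \eqref{e_subg}. For $0\le\beta_j\le c$ and independent standard Gaussians $\zeta_j$, \eqref{e_subg} also gives
\[
\E\,e^{\sum_j\beta_jY_j^2}=\E\,e^{\sum_j\sqrt{2\beta_j}\,\zeta_jY_j}\le\E\,e^{C\sum_j\beta_j\zeta_j^2}\le e^{C\sum_j\beta_j}.
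\]
With $\beta_j=cu_j^2/w^2$, Markov's inequality yields $\mathbb P(\Theta>C)\le e^{-cN_*}\le e^{-cR^2}$. Splitting according to this event, we get $\|\sqrt\Theta\,e^{-cR^2/\Theta}\|_{p'}\lesssim e^{-cR^2}$. \qed

\subsection{Proof of Lemma~\ref{l_inner}}
Let $\|f\|_p=1$. In this proof $c$ and $C$ do not depend on $n$, while $C_n$ may.

\emph{Step 1. Real fields.} Let $|\tau|\le c/\eps_0$, so that $|\tau|/\sqrt V\lesssim c/w$. By (SC), replacing $\sigma$ by $\sigma+\tau/\sqrt V$ moves each coordinate of $\E h_1=h_0+Q\,\E X$ by $O(|\tau|/\sqrt V)$. By Lemma~\ref{l_site}(1), each $u_i$ changes by at most a factor $2$ if $c$ is small. Applying \eqref{e_scales} to the tilted measure gives
\[
|L^{(n)}(\tau)|\le C_n\eps_0^{n-2}\quad(n\ge2),\qquad0\le L(\tau)\le C\tau^2 .
\]
Fix $q\in(1,p)$ and decrease $c$. By H\"older's inequality, the $L^q$ norm of $f$ under the tilted measure is at most $e^{C\tau^2}$, and
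\begin{equation}\label{e_growth}
|\Phi_f(z)|\le e^{C|z|^2}\qquad\text{for complex }|z|\le c/\eps_0 .
\end{equation}
By \eqref{e_f}, $|a^{(n)}(\tau)|\le C_n\eps^ne^{C\tau^2}$ for $n\ge0$. Since $\ell'(0)=\ell''(0)=0$, and $n-2\ge n/3$ for $n\ge3$, we have $|\ell^{(n)}(\tau)|\le C_n\eps^{n/3}(1+\tau^2)$ for $n\ge1$. The Leibniz and Fa\`a di Bruno formulas now give
\begin{equation}\label{e_real}
|(ae^\ell)^{(n)}(\tau)|\le C_n\eps^{n/3}e^{C\tau^2},\qquad|\tau|\le c/\eps_0 .
\end{equation}

\emph{Step 2. Imaginary fields.} For small $\eps$ we have $1\le R$ and $2R\le c/\eps_0$. Consider the entire function $D(z)=e^{-z^2/2}\Phi_f(z)-T_f(z)$. By \eqref{e_real} and Taylor's theorem, $|D|\le C_n\eps^{n/3}e^{CR^2}$ on $[-2R,2R]$. The coefficients of $T_f$ are bounded by $C_n$, so \eqref{e_growth} gives $|D|\le C_ne^{CR^2}$ on the disc $|z|\le2R$.

In the upper or lower half of this disc, the harmonic measure of the diameter seen from $i\xi$, with $|\xi|\le R$, is at least $1-\frac4\pi\arctan\frac12>\frac13$. Since $\log|D|$ is subharmonic,
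\[
|D(i\xi)|\le C_n\eps^{n/9}e^{CR^2}=C_n\eps^{n/9-CC_0},\qquad|\xi|\le R .
\]
Choose $n$ with $n/9-CC_0\ge4$. Then $\Phi_f(i\xi)=e^{-\xi^2/2}(T_f(i\xi)+O(\eps^4))$ for $|\xi|\le R$. Finally, $\int_{|\xi|>R}e^{-\xi^2/2}|T_f(i\xi)|\,d\xi\lesssim e^{-R^2/4}\le\eps^4$. \qed

\section{Proof of Theorem~\ref{t_1d} and Proposition~\ref{p_sharp}}\label{s_1d}

Here constants depend on $K,\delta,\vartheta$, and (SC) is not assumed. We compare the gce with an Ising ferromagnet. The doubling of variables in Step 2 is the one used in \cite{Ze96,MN14}. The use of Simon's inequality in Step 4 is classical, see \cite{SZ99}.

Call a matrix \emph{decaying} if its entries are $\lesssim\vartheta(|i-j|)$. The doubling property of $\vartheta$ gives $\vartheta(r/n)\lesssim n^C\vartheta(r)$ and $\sum_l\vartheta(|i-l|)\vartheta(|l-j|)\lesssim\vartheta(|i-j|)$. In particular, products of decaying matrices are decaying.

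\begin{lemma}\label{l_neumann}
If $E$ is symmetric and decaying, and $|E|$ has row sums at most $\rho<1$, then $\sum_{n\ge0}|E|^n$ is decaying, with a constant that also depends on $\rho$.
\end{lemma}

\begin{proof}
A path of $n$ steps from $i$ to $j$ has a step of length at least $|i-j|/n$. Bound this step by $C\vartheta(|i-j|/n)$ and sum over the remaining ones. This gives $(|E|^n)_{ij}\lesssim n^{1+C}\rho^{n-1}\vartheta(|i-j|)$.
\end{proof}

We use Ginibre's inequalities \cite{Gi70} in the following form. Consider a measure proportional to $\exp(\sum_{i<j}J_{ij}p_ip_j)\prod_i\rho_i(dp_i)$ with even $\rho_i$. Then $|\langle p_ip_j\rangle|$ does not decrease when $J$ is replaced by $|J|$ (see also \cite{MN14}). If $J\ge0$, then $\langle p_ip_j\rangle$ is nonnegative. It does not decrease when $J$ increases, or when some $\rho_l$ is multiplied by a positive even function that is nondecreasing on $[0,\infty)$.

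\begin{proof}[Proof of Theorem~\ref{t_1d}]
The matrices $M+tQ$ satisfy the same assumptions as $M$, with $2K$ in place of $K$, and linear terms can be absorbed in $\psi_i^c$. So it suffices to show that the covariance matrix of $X$ is decaying when $X$ has density proportional to $\exp(-\sum_i\psi_i(x_i)-\frac12x\cdot Mx)$. The other parts of (SC) then hold for $G_{ij}=C\vartheta(|i-j|)$, and the bound for the ce follows from \eqref{e_cor2}.

\emph{Step 1. Smoothing.} Let $\lambda'$ be a large constant and $Q'=\lambda'\mathrm{Id}-M$. Put $\varphi=Q'X+Q'^{1/2}\zeta$, with an independent standard Gaussian vector $\zeta$. Then
\[
\operatorname{Cov}X=Q'^{-1}(\operatorname{Cov}\varphi-Q')Q'^{-1},
\]
and $Q'^{-1}$ is decaying by Lemma~\ref{l_neumann}. It remains to treat $\varphi$. Its density is proportional to $\exp(-\frac12\varphi\cdot M'\varphi-\sum_i\Psi_i(\varphi_i))$, where
\[
M'=Q'^{-1}-\frac{\mathrm{Id}}{\lambda'}=\frac1{\lambda'^2}\Big(M+\sum_{n\ge2}\frac{M^n}{\lambda'^{\,n-1}}\Big),\qquad\Psi_i(\eta)=\frac{\eta^2}{2\lambda'}-\log\int e^{\eta z-\psi_i(z)-\lambda'z^2/2}dz .
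\]
For large $\lambda'$, the matrix $M'$ is decaying and diagonally dominant with gap $\delta/(2\lambda'^2)$. Define $\Psi_i^c$ like $\Psi_i$, with $\psi_i^c$ in place of $\psi_i$. It is convex by the Brascamp--Lieb inequality. The first two derivatives of $\Psi_i-\Psi_i^c$ are a difference of means and a difference of variances, so they are bounded as in Lemma~\ref{l_site}(2). Hence
\begin{equation}\label{e_semi}
\Psi_i'(\eta)-\Psi_i'(\eta')\ge-C\min(\eta-\eta',1)\qquad\text{for }\eta>\eta' .
\end{equation}

\emph{Step 2. Doubling.} Let $\varphi'$ be an independent copy of $\varphi$, and put $p=(\varphi-\varphi')/\sqrt2$ and $q=(\varphi+\varphi')/\sqrt2$. Then $\cov(\varphi_i,\varphi_j)=\E[p_ip_j]$. Given $q$, the density of $p$ is proportional to $\exp(-\frac12p\cdot M'p-\sum_i\mathcal V_i(p_i))$, with the even potentials
\[
\mathcal V_i(z)=\Psi_i\Big(\frac{q_i+z}{\sqrt2}\Big)+\Psi_i\Big(\frac{q_i-z}{\sqrt2}\Big).
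\]
By \eqref{e_semi}, there is a constant $b$, independent of $q$, such that $e^{\mathcal V_i(z)}\cosh(bz)$ is nondecreasing on $[0,\infty)$. Let $\widehat M$ have the same diagonal as $M'$ and off-diagonal entries $-|M'_{ij}|$. Ginibre's inequalities give $|\cov(\varphi_i,\varphi_j)|\le\langle p_ip_j\rangle_*$, where $\langle\cdot\rangle_*$ has density proportional to
\[
e^{-\frac12p\cdot\widehat Mp}\prod_i\cosh(bp_i)=2^{-N}\sum_{y\in\{\pm1\}^\Lambda}e^{-\frac12p\cdot\widehat Mp+b\,y\cdot p}.
\]

\emph{Step 3. The Ising model.} With $d=\max_i\widehat M_{ii}$, the matrix $\mathrm{Id}-\widehat M/d$ is nonnegative with row sums at most $1-c$. By Lemma~\ref{l_neumann}, $\widehat M^{-1}$ is nonnegative and decaying. Given $y$, the vector $p$ is Gaussian with mean $b\widehat M^{-1}y$ and covariance $\widehat M^{-1}$. The law of $y$ is the Ising ferromagnet with couplings $b^2(\widehat M^{-1})_{ij}\le J(|i-j|):=C\vartheta(|i-j|)$. Therefore
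\[
\langle pp^T\rangle_*=\widehat M^{-1}+b^2\widehat M^{-1}\langle yy^T\rangle\widehat M^{-1},\qquad0\le\langle y_iy_j\rangle\le\chi(i-j),
\]
where $\chi$ is the free two-point function of the Ising model on $\Z$ with couplings $J$. It remains to show $\chi(r)\lesssim\vartheta(|r|)$.

\emph{Step 4. Decay of $\chi$.} Since $r^2J(r)\to0$, this Ising model has no spontaneous magnetization at any temperature \cite{ACCN88}. By the sharpness of the phase transition \cite{ABF87}, $\sum_r\chi(r)<\infty$. For a finite symmetric interval $I$ put
\[
E(l)=\mathbf 1_{l\notin I}\sum_{j\in I}\chi(j)J(|j-l|).
\]
By dominated convergence we can fix $I$ such that $\sum_lE(l)<1$. Also $E(l)\lesssim\vartheta(|l|)$. Simon's inequality \cite{Si80} states that $\chi(r)\le(E*\chi)(r)$ for $r\notin I$. Thus $\chi\le\mathbf 1_I+E*\chi$, and by iteration $\chi\le\sum_{n\ge0}E^{*n}*\mathbf 1_I$. Lemma~\ref{l_neumann} finishes the proof.

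For exponentially decaying interactions, let ``decaying'' mean that the entries are at most $Ce^{-c|i-j|}$ for some $c,C$. Lemma~\ref{l_neumann} remains true, because $\sup_i\sum_j|E_{ij}|e^{c'|i-j|}<1$ for small $c'$. The four steps then apply as written.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_sharp}]
Assumption (A2) holds since $\pi^2/12<1$. The Ising model with couplings $\beta|i-j|^{-2}$ has positive spontaneous magnetization for large $\beta$ \cite{FS82}. For all but countably many $\beta$, its free and plus two-point functions agree \cite{Le77}. So we can fix $\beta$ such that the free two-point function is at least some $c_0>0$ at all distances.

Let $a=2\sqrt\beta$. Choose an even $\psi\in C_c^\infty$ such that the probability measure $\nu\propto e^{-z^2/2-\psi(z)}dz$ gives mass at least $1/2$ to $\{z^2\ge2a^2\}$. Then $\int(z^2-a^2)^l\,d\nu\ge0$ for all odd $l$. Under this condition, Wells' inequality \cite{MSW22} states that the correlations of a ferromagnet with single-site measure $\nu$ dominate those with spins $\pm a$. Hence, if $\langle\cdot\rangle_I$ is the gce on an interval $I$ with $\sigma=0$, then $\lim_{I\uparrow\Z}\langle x_ix_j\rangle_I\ge a^2c_0$ for all $i,j$.

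Suppose that the stated bound holds. Let $\Lambda$ consist of $I$ and $n$ further sites, and send these sites far away from $I$ and from each other. By dominated convergence, the marginal of the ce on $I$ converges, together with its moments, to $\langle\cdot\rangle_I$ reweighted by $\nu^{*n}(-\sum_{i\in I}x_i)$. By the local central limit theorem, $\nu^{*n}(\cdot)/\nu^{*n}(0)\to1$ pointwise and boundedly. Letting $n\to\infty$ gives $\langle x_ix_j\rangle_I\le e_1(|i-j|)$ for every $I$. So $e_1\ge a^2c_0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t_unique}}\label{s_unique}

Constants may now depend on $\psi$ and $M$. By Theorem~\ref{t_1d}, (SC) holds in every volume with $G_{ij}=C\vartheta(|i-j|)$. Write $\mu_\Lambda^{\sigma,y}$ for the gce with boundary values $y$. Let $\mathfrak m(\eta)$ be the mean of $\nu_{i,\eta}$. By Lemma~\ref{l_site}, it is Lipschitz and $|\mathfrak m(\eta)|\le C+|\eta|/\lambda$. It tends to $\pm\infty$ as $\eta\to\pm\infty$.

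\emph{Step 1. The gce in infinite volume.} For $y=0$ we have
\begin{equation}\label{e_mean}
\E X_i=\E\,\mathfrak m(h_{1,i})=\mathfrak m\big(\sigma+(Q\,\E X)_i\big)+O(1).
\end{equation}
The row sums of $|Q|$ are at most $\lambda-\delta$, so $|\E X|_\infty\lesssim1+|\sigma|$. Let $f$ be a bounded function supported on $A\subset\Lambda$, or a single spin. Interpolating the fields and using \eqref{e_fx} or (SC), we get
\begin{equation}\label{e_compare}
\big|\mu_\Lambda^{\sigma,y}(f)-\mu_\Lambda^{\sigma',y'}(f)\big|\le C_f\Big(|\sigma-\sigma'|+\sum_{b\notin\Lambda}G(A,\{b\})|y_b-y_b'|\Big),
\end{equation}
where $C_f$ is uniform over single spins.

Conditioning a larger volume on the spins outside $\Lambda_n$, we see that $\mu_{\Lambda_n}^{\sigma,0}(f)$ is a Cauchy sequence. Centered moments are uniformly bounded, so the limit is a tempered probability measure $\mu_\infty^\sigma$. By \eqref{e_compare}, it satisfies the DLR equations of the gce and is the only tempered measure that does. It is therefore translation invariant. Integrating \eqref{e_compare} in $y'$ gives
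\begin{equation}\label{e_limit}
\big|\mu_\Lambda^{\sigma,y}(f)-\mu_\infty^\sigma(f)\big|\lesssim C_f\sum_{b\notin\Lambda}G(A,\{b\})(1+|\sigma|+|y_b|).
\end{equation}

\emph{Step 2. Field and mean spin.} Let $\rho(\sigma)=\mu_\infty^\sigma(x_0)$, and let $\rho_n(\sigma,y)$ be the expected mean spin under $\mu_{\Lambda_n}^{\sigma,y}$. Put
\[
e_n(y)=\frac1{|\Lambda_n|}\sum_{a\in\Lambda_n,\;b\notin\Lambda_n}G_{ab}(1+|y_b|).
\]
Then $e_n\to0$ in $L^1$ under every tempered measure. By \eqref{e_limit}, $|\rho_n(\sigma,y)-\rho(\sigma)|\lesssim(1+|\sigma|)e_n(y)$.

By \eqref{e_compare}, the average of $|\E h_{1,i}|$ over $\Lambda_n$ is $\lesssim1+|\sigma|+e_n(y)$. Lemma~\ref{l_site}(1) gives $1/u_i\lesssim1+|\E h_{1,i}|$. Hence, by \eqref{e_scales} and Jensen's inequality,
\begin{equation}\label{e_lower}
N_*\gtrsim V\gtrsim\frac{|\Lambda_n|}{(1+|\sigma|+e_n(y))^2}.
\end{equation}
Since $\partial_\sigma\rho_n=V/|\Lambda_n|$, the function $\rho$ is Lipschitz and strictly increasing. Passing to the limit in \eqref{e_mean} gives $\rho(\sigma)=\mathfrak m(\sigma+\rho(\sigma)\sum_jQ_{0j})+O(1)$. So $\rho$ is unbounded in both directions, and there is a unique $\sigma(m)$ with $\rho(\sigma(m))=m$.

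\emph{Step 3. Existence.} Conditioning the gce on the total spin gives the ce. Under $\mu_\infty^{\sigma(m)}$, the variance of $\sum_{i\in\Lambda_n}x_i$ is $O(n)$. So this measure is a canonical Gibbs measure with mean spin $m$.

\emph{Step 4. Uniqueness.} Let $\mu$ be any canonical Gibbs measure with mean spin $m$, and let $f$ be bounded with finite support. Define the random field $\sigma_n$ by
\[
\rho_n(\sigma_n,x)=|\Lambda_n|^{-1}\sum_{i\in\Lambda_n}x_i .
\]
The functions $\rho_n(\cdot,x)$ are increasing and converge pointwise to $\rho$ in probability. Hence $\sigma_n\to\sigma(m)$ in probability, and by \eqref{e_lower} the effective size tends to infinity in probability. By Theorem~\ref{t_obs}, \eqref{e_compare} and \eqref{e_limit},
\[
\mu\Big(f\,\Big|\,x^{\Z\setminus\Lambda_n},\sum_{i\in\Lambda_n}x_i\Big)=\mu_{\Lambda_n}^{\sigma_n,x}(f)+o(1)=\mu_\infty^{\sigma(m)}(f)+o(1)
\]
in probability. Taking expectations gives $\mu(f)=\mu_\infty^{\sigma(m)}(f)$. \qed

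\end{document}
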